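\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rigid reflections and free products]{Rigid reflections of rank 3 Coxeter groups and \\ free products of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.-H. Lee and K. Lee defined rigid reflections by means of non-self-intersecting curves. For a family $W(m)$ of rank $3$ Coxeter groups, they conjectured that these reflections are parametrized by the reduced positive roots of a rank $2$ Kac--Moody algebra. They proved that the parametrization is surjective, and K.-H. Lee and J. Yu proved that it is injective using Gr\"obner--Shirshov bases. We give a short, self-contained proof of both statements. It rests on the fact that the even subgroup of $W(m)$ is a free product of two cyclic groups.
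\end{abstract}

\maketitle

\section{Introduction}

The dimension vectors of the rigid indecomposable representations of an acyclic quiver are real roots, so they single out a family of reflections in the Weyl group of the quiver. K.-H. Lee and K. Lee \cite{LL} proposed to describe this family by non-self-intersecting curves on a Riemann surface; for proofs, see A. Felikson and P. Tumarkin \cite{FT} and S. D. Nguyen \cite{Ngu}. The description by curves can be used in every Coxeter group, and the reflections it produces were named {\em rigid} in \cite{LL1}.

For an integer $m\ge 2$, put
\[ W(m)=\langle s_1,s_2,s_3 \ : \ s_1^2=s_2^2=s_3^2=(s_1s_2)^m=(s_2s_3)^m=e\rangle , \]
and write $\mathcal H(m)$ for the Kac--Moody algebra with Cartan matrix $\left(\begin{smallmatrix}2&-m\\-m&2\end{smallmatrix}\right)$. We write its roots as $[a,b]$ in the basis of simple roots. The {\em reduced positive} roots are those whose coordinates $a,b$ are positive and coprime. For such a root, the segment from $(0,0)$ to $(a,b)$ projects to a curve on a triangulated torus, and the edges that it crosses spell a rigid reflection $s([a,b])$. We give a new proof of the following theorem, which was conjectured in \cite{LL1}.

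\begin{thm}[\cite{LL1,LY}] \label{thm-in}
Let $m\ge 2$. Then $[a,b]\mapsto s([a,b])$ maps the reduced positive roots of $\mathcal H(m)$ bijectively onto the rigid reflections of $W(m)$.
\end{thm}

Surjectivity was proved in \cite{LL1} by an induction on the norm of $[a,b]$. The only proof of injectivity known to us is that of K.-H. Lee and J. Yu \cite{LY}. It computes Gr\"obner--Shirshov bases of $W(m)$, attaches canonical sequences and a level to each root, and compares the resulting standard words case by case, with exceptional cases for $m=3,4,5$. A further argument with Chebyshev polynomials separates $a>b$ from $a<b$.

\medskip

We replace all of this by two observations. First, $x=s_2s_3$ and $y=s_2s_1$ generate a free product $\mathbb Z_m*\mathbb Z_m$, where the word problem is immediate, and $s([a,b])=p(a,b)s_2$ for the cutting word $p(a,b)$ of the segment, written in $x$ and $y$. Second, the simple reflection $[a,b]\mapsto[mb-a,b]$ acts on these words by inverting each $x$ and then attaching $x^{-1}$ at both ends. It follows that the first syllable of the normal form of $p(a,b)$ tells us either that the root can be found by counting letters, or which simple reflection lowers it. This gives injectivity for all $m$ at once, for real and imaginary roots alike. The same formula gives surjectivity.

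Several ingredients have appeared before. The products of $s_2s_3$ and $s_2s_1$ along a lattice path, the use of the Weyl group of $\mathcal H(m)$ for induction, and the reduction to straight segments all come from \cite{LL1}. Formula \eqref{eqn-conj} below is a version of \cite[Lemma 3.3]{LL1}, which treats the product of the two simple reflections. The presentation of the even subgroup of a Coxeter group is classical. The word $x\,p(a,b)\,y$ is a Christoffel word, and C. Kassel and C. Reutenauer \cite{KR} extend such words to negative slopes by inverting a generator. An analogous problem for simple loops in Heckoid orbifolds, whose answer also involves a reflection group acting on slopes, was studied by D. Lee and M. Sakuma \cite{LS}. We use no result of these papers. We quote only the description \eqref{eqn-root} of the roots, the normal form and conjugacy theorems for free products, and the classification of simple closed curves on the torus.

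\medskip

Section \ref{rigid} contains the definitions, and Section \ref{rank3} establishes the two observations. In Section \ref{normal} we deduce Theorem \ref{thm-in}, apart from a topological statement needed only for surjectivity, which is proved in Section \ref{curves}.

\section{Rigid reflections} \label{rigid}

In this section we give the definitions of \cite{LL1} in rank $3$, where the surface is a torus.

\medskip

Let $\Sigma=\mathbb R^2/\mathbb Z^2$, and let $o\in\Sigma$ be the image of $\mathbb Z^2$. The horizontal lines, the lines of slope $-1$ and the vertical lines through lattice points project to loops $T_1$, $T_2$ and $T_3$, respectively. They divide each unit square into a {\em lower} and an {\em upper} triangle. Let $L_1$ be the image of the segment from $(0,0)$ to $(\frac13,\frac13)$, and $L_2$ the image of the segment from $(\frac23,\frac23)$ to $(1,1)$.

A curve $\eta:[0,1]\to\Sigma$ is {\em admissible} if it meets $o$ exactly at its endpoints, starts along $L_1$, ends along $L_2$, and is transverse to the $T_i$ in between. If it crosses $T_{i_1},\dots,T_{i_k}$ in this order, we put $\upsilon(\eta)=i_1\cdots i_k$ and $s(\eta)=s_{i_1}\cdots s_{i_k}$.

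\begin{definition}
A {\em rigid reflection} of $W(m)$ is an element $s(\eta)$, where $\eta$ is admissible, has no self-intersection apart from $\eta(0)=\eta(1)$, and $\upsilon(\eta)$ is a palindrome of odd length.
\end{definition}

We may also read $s(\eta)$ in the group $U=\langle s_1,s_2,s_3 : s_1^2=s_2^2=s_3^2=e\rangle$, of which $W(m)$ is a quotient. In either group we set
\[ x=s_2s_3,\qquad y=s_2s_1,\qquad c=s_3s_2s_1=x^{-1}y^{-1}s_2 . \]
Conjugation by $s_2$ inverts both $x$ and $y$.

\begin{lem} \label{lem-read}
Follow a lift of an admissible curve $\eta$, and write $x$, $x^{-1}$, $y$ or $y^{-1}$ whenever it leaves a unit square to the right, to the left, upward or downward, respectively. If $g$ is the resulting word, then $s(\eta)=gs_2$ in $U$.
\end{lem}

\begin{proof}
The curve starts in a lower triangle and ends in an upper one. We may assume that it visits the lower triangle each time it enters a square, since a detour only inserts $s_2s_2$. Passing from the lower triangle of a square to that of its right, left, upper or lower neighbor contributes $s_2s_3$, $s_3s_2$, $s_2s_1$ or $s_1s_2$. The last piece of the curve contributes $s_2$.
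\end{proof}

\section{A family of rank 3 Coxeter groups} \label{rank3}

In this section we express $s([a,b])$ in a free product and determine how the simple reflections of $\mathcal H(m)$ act on this expression.

\subsection{The even subgroup}
Substituting $s_3=s_2x$ and $s_1=s_2y$ in the presentation of $W(m)$ gives
\[ W(m)=\langle x,y,s_2 \ : \ x^m=y^m=s_2^2=e,\ s_2xs_2=x^{-1},\ s_2ys_2=y^{-1}\rangle . \]
This is a presentation of $(\mathbb Z_m*\mathbb Z_m)\rtimes\mathbb Z_2$. Hence the subgroup generated by $x$ and $y$ is
\[ \Gamma=\langle x,y \ : \ x^m=y^m=e\rangle . \]
The {\em syllables} of a word in the letters $x,y$ are its maximal blocks of equal letters, and the word is {\em normal} if every syllable has length less than $m$. By the normal form theorem for free products \cite[Theorem IV.1.2]{LyS}, each element of $\Gamma$ is represented by exactly one normal word, its {\em normal form}.

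Let $\phi_1$ be the automorphism of $\Gamma$ that inverts $x$ and fixes $y$, and $\phi_2$ the one that inverts $y$ and fixes $x$. Define maps $\tau_1,\tau_2:\Gamma\to\Gamma$ by
\[ \tau_1(g)=x^{-1}\phi_1(g)\,x^{-1},\qquad \tau_2(g)=y^{-1}\phi_2(g)\,y^{-1}. \]
Both are involutions. Since $c^{-1}=s_2yx$, we have
\begin{equation} \label{eqn-conj}
c\,(gs_2)\,c^{-1}=x^{-1}y^{-1}\,\phi_1\phi_2(g)\,y^{-1}x^{-1}s_2=\tau_1\tau_2(g)\,s_2\qquad (g\in\Gamma).
\end{equation}

\subsection{Cutting words}
Let $\mathcal P^+$ be the set of pairs $[a,b]$ of coprime positive integers. For $[a,b]\in\mathcal P^+$, the segment from $(0,0)$ to $(a,b)$ projects to a loop without self-intersections. It becomes admissible when its ends are bent onto $L_1$ and $L_2$, which requires no new crossing. Its word has length $2a+2b-3$, and is a palindrome by the half-turn about the midpoint of the segment. The resulting rigid reflection is $s([a,b])$.

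Let $p(a,b)$ be the word that records an $x$ for each vertical and a $y$ for each horizontal lattice line crossed by the open segment. It is a palindrome with $a-1$ letters $x$ and $b-1$ letters $y$, and Lemma \ref{lem-read} gives
\begin{equation} \label{eqn-sp}
s([a,b])=p(a,b)\,s_2 .
\end{equation}
For instance, $p(1,1)$ is empty, $p(m,1)=x^{m-1}$ and $p(5,3)=xyx^2yx$.

Exchanging $a$ and $b$ exchanges $x$ and $y$. Thus each of the next four lemmas has a {\em mirror image}, in which the subscripts of $\tau_1,\tau_2$, and of $\sigma_1,\sigma_2$ below, are exchanged as well. We regard the mirror image as part of the statement.

\begin{lem} \label{lem-word}
For $[a,b]\in\mathcal P^+$, we have the equalities of words
\begin{align*}
x\,p(a,b)&=x^{u_1}yx^{u_2}y\cdots yx^{u_b}, & u_i&=\lceil ia/b\rceil-\lceil (i-1)a/b\rceil,\\
p(a,b)\,x&=x^{d_1}yx^{d_2}y\cdots yx^{d_b}, & d_i&=\lfloor ia/b\rfloor-\lfloor (i-1)a/b\rfloor .
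\end{align*}
In particular, no $x$-syllable of $p(a,b)$ is longer than $\lceil a/b\rceil$. If $a>b$, then $p(a,b)$ begins and ends with the syllable $x^{\lceil a/b\rceil-1}$.
\end{lem}

\begin{proof}
The segment reaches height $i$ at the abscissa $t_i=ia/b$, which is an integer only for $i=0$ and $i=b$. Now $u_i$ counts the integers in $[t_{i-1},t_i)$, and $d_i$ counts those in $(t_{i-1},t_i]$. The additional letter $x$ accounts for the abscissa $0$ in the first formula and for $a$ in the second. The remaining assertions hold because $u_i\le u_1=\lceil a/b\rceil$ and $p(a,b)$ is a palindrome.
\end{proof}

\subsection{The simple reflections}
The simple reflections of $\mathcal H(m)$ are
\[ \sigma_1[a,b]=[mb-a,b],\qquad \sigma_2[a,b]=[a,ma-b]. \]
The next lemma, which is the key to the proof, identifies $\sigma_i$ with $\tau_i$.

\begin{lem} \label{lem-key}
Let $[a,b]\in\mathcal P^+$. The following hold in $\Gamma$.
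\begin{enumerate}
\item If $a<mb$, then $p(mb-a,b)=\tau_1(p(a,b))$.
\item If $a>mb$, then $p(a-mb,b)=p(a,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\lceil i(mb-a)/b\rceil=im-\lfloor ia/b\rfloor$, the exponent $u_i$ of $[mb-a,b]$ equals $m-d_i$, where $d_i$ belongs to $[a,b]$. Therefore
\[ x\,p(mb-a,b)=\phi_1\bigl(p(a,b)\,x\bigr)=\phi_1(p(a,b))\,x^{-1}. \]

(2) Replacing $a$ by $a-mb$ lowers each $d_i$ by $m$.
\end{proof}

Let $\mathcal R$ be the set of reduced positive roots of $\mathcal H(m)$. By \cite[Proposition 5.10]{Kac},
\begin{equation} \label{eqn-root}
\mathcal R=\{[a,b]\in\mathcal P^+ \ : \ a^2+b^2-mab\le 1\}.
\end{equation}

\begin{lem} \label{lem-root}
\begin{enumerate}
\item We have $[m,1]\in\mathcal R$. Every other $[a,b]\in\mathcal R$ satisfies $a<mb$ and $\sigma_1[a,b]\in\mathcal R$.
\item If $[a,b]\in\mathcal P^+\setminus\mathcal R$, then $2a>mb$ or $2b>ma$.
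\end{enumerate}
\end{lem}

\begin{proof}
The inequality in \eqref{eqn-root} reads $a(mb-a)\ge b^2-1$. It is invariant under $\sigma_1$ and implies $a\le mb$. Moreover, the only pair in $\mathcal P^+$ with $a=mb$ is $[m,1]$, which satisfies the inequality. This proves (1). Part (2) follows from $2(a^2+b^2-mab)=a(2a-mb)+b(2b-ma)$.
\end{proof}

\section{Reduction to normal words} \label{normal}

In this section we recover a root from the normal form of its cutting word, and then prove Theorem \ref{thm-in}.

\subsection{Injectivity}

\begin{lem} \label{lem-first}
Let $[a,b]\in\mathcal R$ with $a>b$, and put $k=\lceil a/b\rceil-1$, so that $1\le k\le m-1$. The normal form of $p(a,b)$ begins and ends with the syllable $x^k$. Moreover:
\begin{enumerate}
\item if $k\le m-2$, then the word $p(a,b)$ is already normal;
\item if $k=m-1$, then the normal form is a single syllable only for $[a,b]=[m,1]$.
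\end{enumerate}
\end{lem}

\begin{proof}
We prove the lemma and its mirror image together, by induction on $a+b$. By Lemma \ref{lem-word}, the word $p(a,b)$ begins and ends with the syllable $x^k$, its $x$-syllables have length at most $k+1$, and its $y$-syllables have length $1$. So it is normal if $k\le m-2$. The word $p(m,1)=x^{m-1}$ is normal as well.

In the remaining case $(m-1)b<a<mb$. Then $[mb-a,b]\in\mathcal R$ and $mb-a<b<a$. By induction, the normal form of $p(mb-a,b)$ begins and ends with $y$. The same is true of the normal form $w$ of $\phi_1(p(mb-a,b))$, because $\phi_1$ only replaces each syllable $x^j$ by $x^{m-j}$. Lemma \ref{lem-key} (1) gives
\[ p(a,b)=\tau_1(p(mb-a,b))=x^{m-1}\,w\,x^{m-1}, \]
and the last word is normal, with at least three syllables.
\end{proof}

\begin{prop} \label{prop-inj}
If $[a,b],[a',b']\in\mathcal R$ and $p(a,b)=p(a',b')$ in $\Gamma$, then $[a,b]=[a',b']$.
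\end{prop}

\begin{proof}
We use induction on $a+b$. By Lemma \ref{lem-first}, the normal form is empty only for the root $[1,1]$, and otherwise its first letter shows which coordinate is larger. So we may assume that $a>b$ and $a'>b'$. The first syllable then shows that the two roots have the same $k$.

If $k\le m-2$, the words $p(a,b)$ and $p(a',b')$ are both normal, hence identical. Counting letters gives $a=a'$ and $b=b'$.

If $k=m-1$, then by Lemma \ref{lem-first} (2) either both roots are $[m,1]$ or neither is. In the latter case $\sigma_1[a,b]$ and $\sigma_1[a',b']$ lie in $\mathcal R$, and their cutting words are equal in $\Gamma$ by Lemma \ref{lem-key} (1). Since $mb-a<a$, induction gives $\sigma_1[a,b]=\sigma_1[a',b']$, and so $[a,b]=[a',b']$.
\end{proof}

\begin{example}
Let $m=3$. The word $p(13,5)=x^2yx^3yx^2yx^3yx^2$ has normal form $x^2y^2x^2y^2x^2$. This begins with $x^{m-1}$, so we apply $\tau_1$ and get $y^2xy^2$. This begins with $y^{m-1}$, so we apply $\tau_2$ and get $x=p(2,1)$. We have recovered the root as $\sigma_1\sigma_2[2,1]=[13,5]$.
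\end{example}

\subsection{Surjectivity}
Let $P=\{p(a,b) : [a,b]\in\mathcal R\}$, regarded as a subset of $\Gamma$.

\begin{lem} \label{lem-P}
The set $P$ is stable under $\tau_1$ and $\tau_2$. It contains $x^{-1}$, $y^{-1}$, and $p(a,b)$ for every $[a,b]\in\mathcal P^+$.
\end{lem}

\begin{proof}
The map $\tau_1$ fixes $p(m,1)=x^{-1}$. It sends the other elements of $P$ into $P$ by Lemmas \ref{lem-key} (1) and \ref{lem-root} (1). The same applies to $\tau_2$ and $p(1,m)=y^{-1}$.

For the last assertion we use induction on $a+b$. If $[a,b]\in\mathcal P^+\setminus\mathcal R$, then by Lemma \ref{lem-root} we have $a\ne mb$, $b\ne ma$, and, without loss of generality, $2a>mb$. Thus $a'=|a-mb|$ satisfies $0<a'<a$, and $p(a',b)\in P$ by induction. By Lemma \ref{lem-key}, $p(a,b)$ is either $p(a',b)$ or $\tau_1(p(a',b))$.
\end{proof}

It remains to pass from straight segments to arbitrary curves. The following statement is proved in Section \ref{curves}.

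\begin{prop} \label{prop-top}
Every rigid reflection of $W(m)$ has the form $c^j(gs_2)c^{-j}$, where $j\in\mathbb Z$ and $g$ is one of
\[ x^{-1},\qquad y^{-1},\qquad p(a,b),\qquad \tau_1(p(a,b))\qquad\quad ([a,b]\in\mathcal P^+). \]
\end{prop}

\subsection{Proof of Theorem \ref{thm-in}}
\begin{proof}
The map is injective by \eqref{eqn-sp} and Proposition \ref{prop-inj}. By Proposition \ref{prop-top} and \eqref{eqn-conj}, every rigid reflection equals $(\tau_1\tau_2)^j(g)\,s_2$ with $j$ and $g$ as in that proposition. Lemma \ref{lem-P} shows that $(\tau_1\tau_2)^j(g)\in P$. By \eqref{eqn-sp}, the reflection is therefore $s([a,b])$ for some $[a,b]\in\mathcal R$.
\end{proof}

\section{Non-self-intersecting curves on the torus} \label{curves}

In this section we prove Proposition \ref{prop-top}. We compute in $U$, and apply $\phi_1$ and $\tau_1$ to words by the same formulas as before. Two standard facts are needed.

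\begin{itemize}
\item[(A)] A simple closed curve on $\Sigma$ through $o$ either bounds a disc or is isotopic, with $o$ fixed, to the image of a segment from the origin to a primitive lattice vector. (A non-separating curve is the image of $T_1$ under a homeomorphism fixing $o$, and this homeomorphism is isotopic relative to $o$ to a linear one. See \cite[\S\S 1.3, 2.2]{FM}.)
\item[(B)] In a free product, conjugate cyclically reduced words of length at least $2$ are cyclic permutations of one another \cite[Theorem IV.1.4]{LyS}. Hence $c^n$ and $c^{-n}$ are not conjugate in $U$ unless $n=0$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop-top}]
Let $\eta$ be a curve that defines a rigid reflection. Since $\upsilon(\eta)$ is a palindrome of odd length, $s(\eta)$ has order $2$ in $U$.

\smallskip

{\it Step 1: paths near $o$.} The surface $\Sigma\setminus\{o\}$ deformation retracts onto the graph dual to the triangulation. So the element of $U$ read along a path in $\Sigma\setminus\{o\}$, with endpoints off the $T_i$, depends only on its homotopy class relative to the endpoints. Let $D$ be a small round disc centered at $o$. A circle about $o$ in $D$ meets, in cyclic order,
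\[ L_1,\ T_3,\ T_2,\ T_1,\ L_2,\ T_3,\ T_2,\ T_1 . \]
Hence every path in $D\setminus\{o\}$ with endpoints on $L_1\cup L_2$ reads a power of $c$.

If $\eta$ bounded a disc, then $\eta$ with its two tips removed would be homotopic across that disc to such a path. This is impossible, because $c$ has infinite order in $U$. So by (A), $\eta$ is isotopic to the segment from the origin to a primitive vector $v$. Reversing $\eta$ does not change its word, and its ends still lie along $L_1\cup L_2$. We may therefore assume that $v$ is $(0,1)$, $(1,0)$, $(a,b)$ or $(-a,b)$, with $[a,b]\in\mathcal P^+$.

\smallskip

{\it Step 2: a model for each $v$.} We deform the segment to an admissible curve $\eta_0$, and use Lemma \ref{lem-read} to write $s(\eta_0)=gs_2$.
\begin{itemize}
\item For $v=(0,1)$, let $\eta_0$ start on the right of the segment and cross it once. Then $g=x^{-1}$. Symmetrically, $v=(1,0)$ gives $g=y^{-1}$.
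\item For $v=(a,b)$, we have $g=p(a,b)$.
\item For $v=(-a,b)$, let $\eta_0$ start along $L_1$, cross the vertical line through the origin to the left, and follow the segment. Just below $v$, let it cross the vertical line through $v$ to the left and end along $L_2$. The segment is the reflection of the one for $(a,b)$ in the vertical axis, so $g=x^{-1}\phi_1(p(a,b))\,x^{-1}=\tau_1(p(a,b))$.
\end{itemize}
In each case $g$ is a palindrome in $x^{\pm1},y^{\pm1}$. Thus $s_2gs_2=g^{-1}$, and $t=gs_2$ satisfies $t^2=e$.

\smallskip

{\it Step 3: comparison with the model.} The loops $\eta$ and $\eta_0$ are homotopic through loops that meet $o$ only at their endpoints. For small $\epsilon>0$, the points with parameters $\epsilon$ and $1-\epsilon$ trace paths in $D\setminus\{o\}$ with endpoints on $L_1\cup L_2$ during the homotopy. By Step 1, $s(\eta)=c^j\,t\,c^{\,n-j}$ for some $j,n\in\mathbb Z$. Then $tc^n$ is conjugate to $s(\eta)$, so $(tc^n)^2=e$, that is, $tc^nt^{-1}=c^{-n}$. By (B) we have $n=0$. Hence $s(\eta)=c^j(gs_2)c^{-j}$ in $U$, and therefore in $W(m)$.
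\end{proof}

\end{document}
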